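\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\rnd}{\mathsf{r}}
\newcommand{\dl}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The bipartite comparison inequality]
{The bipartite comparison inequality and the roundness moduli of $L_q$}
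\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two independent samples from a metric space can be more spread out internally than they are distant from each other. The roundness modulus $\rnd_p$ measures by how much, in terms of $p$-th moments.
We show that a bound of this kind for one exponent implies the corresponding bound for a whole cone of transformed distances, indexed by the complete Bernstein functions. In particular, $(\rnd_p/2)^{1/p}$ is nondecreasing in $p$ for every metric space.
This determines $\rnd_p(L_q)$ for all $p>0$ and $1\le q<\infty$. It proves the conjecture of Naor and Oleszkiewicz for $q\geq2$, while for $q<2$ their formula needs one additional term.
We also determine the moduli of the Schatten classes $S_q$ with $q\geq2$, and the optimal bound for $\mathrm{CAT}(0)$ spaces.
For the trace class we prove $\rnd_1(S_1)<10/3$, which answers the question whether this modulus is smaller than $4$.
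\end{abstract}

\maketitle

\section{Introduction}

\subsection{Variance, the triangle inequality, and bipartite configurations}

Let $X,Y$ be independent random points of a separable metric space $(M,d)$, and let $X',Y'$ be independent copies of them. We call $d(X,X')$ and $d(Y,Y')$ the \emph{inner} distances and $d(X,Y)$ the \emph{cross} distance. Two elementary facts bound the former by the latter. In a Hilbert space, the additivity of variance gives
\begin{equation}\tag{V}\label{eq:V}
 \E\|X-X'\|^2+\E\|Y-Y'\|^2\le 2\,\E\|X-Y\|^2 .
\end{equation}
In an arbitrary metric space, the triangle inequality gives
\begin{equation}\tag{M}\label{eq:M}
 \E\, d(X,X')+\E\, d(Y,Y')\le 4\,\E\, d(X,Y).
\end{equation}
Both are asymptotically tight on the same kind of example. A \emph{bipartite configuration of ratio $\lambda$} consists of two groups of $n$ points, such that all distances between the groups are equal and all distances within a group are $\lambda$ times as large. Let $X$ and $Y$ be uniform on the two groups, and let $n\to\infty$. Ratio $1$, the regular simplex, saturates \eqref{eq:V}. Ratio $2$, the complete bipartite graph, saturates \eqref{eq:M}.

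The space $L_q$ with $2\le q<\infty$ lies between these cases, and contains bipartite configurations of ratio $2^{1-2/q}$. Since such a configuration has only two distances, it is a natural candidate for being extremal for many functions of the distance at once. Our main result confirms this.

\subsection{Main result}

For $p>0$, the \emph{roundness modulus} $\rnd_p(M)$ is the least constant such that
\begin{equation}\label{eq:rp}
 \E\, d(X,X')^p+\E\, d(Y,Y')^p\le \rnd_p(M)\,\E\, d(X,Y)^p
\end{equation}
for all independent $X,Y$. If $M$ contains bipartite configurations of ratio $\lambda$ and of every size, then $\rnd_p(M)\geq2\lambda^p$. Write $\cone$ for the cone of complete Bernstein functions that vanish continuously at the origin (Definition~\ref{def:class}). It contains $x^\beta$ for $0<\beta\le1$, as well as $\log(1+x)$ and $x/(1+x)$.

\begin{theorem}[Bipartite comparison inequality]\label{thm:main}
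Let $(M,d)$ be a separable metric space and let $s,\lambda>0$. Suppose that
\begin{equation}\tag{H}\label{eq:H}
 \E\, d(X,X')^s+\E\, d(Y,Y')^s\le 2\lambda^s\,\E\, d(X,Y)^s
\end{equation}
for all independent $X,Y$ with finitely many values. Then, for all independent $X,Y$ and every $\tau\in\cone$,
\begin{equation}\tag{B}\label{eq:B}
 \E\,\tau\big(d(X,X')^s\big)+\E\,\tau\big(d(Y,Y')^s\big)
 \le 2\,\E\,\tau\big(\lambda^s d(X,Y)^s\big).
\end{equation}
In particular, $p\mapsto(\rnd_p(M)/2)^{1/p}$ is nondecreasing on $(0,\infty)$.
\end{theorem}

The constant $\lambda$ sits \emph{inside} $\tau$. Thus an exponent at which bipartite configurations are extremal passes this property on to every smaller exponent. In $L_q=L_q([0,1];\R)$ with $q\geq2$, they are extremal at $s=q$, and this is the step needed for the following formula.

\begin{theorem}[The roundness moduli of $L_q$]\label{thm:Lq}
For $1\le q<\infty$ and $p>0$,
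\begin{equation}\label{eq:formula}
 \log_2\rnd_p(L_q)=\max\Big\{1,\ p-1,\ \frac pq,\ 1+p\Big(1-\frac2q\Big)\Big\}.
\end{equation}
\end{theorem}

Both theorems are proved in Section~\ref{ssec:geometric}.

\subsection{Scope and sharpness}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:algebraic}, a statement about symmetric matrices in which the triangle inequality plays no role. In $L_q$ with $q\geq2$, the constant $\lambda=2^{1-2/q}$ is optimal in \eqref{eq:B} for each nonzero $\tau\in\cone$ separately. The cone cannot be enlarged beyond the Bernstein functions, even for Hilbert space. Finally, the theorem does not hold distribution by distribution: the proof applies \eqref{eq:H} to reweightings of $X$ and $Y$, and this cannot be avoided. These three points make up Proposition~\ref{prop:optimal}. We do not know whether every Bernstein function is admissible.

\subsection{Background}

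The equality $\rnd_p(M)=2$ says that $M$ has generalized roundness $p$ in the sense of Enflo \cite{Enflo}, or equivalently that $d^p$ is of negative type \cite{LTW}. Hence the case $\lambda=1$ of Theorem~\ref{thm:main} is a classical theorem of Schoenberg \cite{Sch38}. For $\lambda>1$ there need not be any kernel of negative type to which that theorem could be applied (Remark~\ref{rem:noSchoenberg}).

The moduli $\rnd_p$ of Banach spaces were introduced, for $p\geq1$, by Naor and Oleszkiewicz \cite{NO}. Using complex interpolation, they obtained the upper bounds of Table~\ref{tab:ranges}, in which $q'=q/(q-1)$, and proved that the first three are sharp. They conjectured that $\log_2\rnd_p(L_q)$ always equals $\max\{1,p-1,1+p(1-2/q)\}$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
range & bound of \cite{NO} & value of $\log_2\rnd_p(L_q)$\\
\midrule
$p\geq\max(q,q')$ & $p-1$ & $p-1$\\
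$q'\le p\le q$ & $1+p(1-2/q)$ & $1+p(1-2/q)$\\
$1\le p\le q\le2$ & $1$ & $1$\\
\midrule
$q>2$, $1\le p<q'$ & $2-p/q$ & $1+p(1-2/q)$\\
$q<2$, $q<p<q'$ & $p/q$ & $p/q$\\
\bottomrule
\end{tabular}
\medskip
\caption{The five ranges. The last two were left open in \cite{NO}.}
\label{tab:ranges}
\end{table}

Theorem~\ref{thm:Lq} proves the conjecture in the fourth range, which is the substantial one. There the earlier bound on $\rnd_1(L_q)$ tends to $2\sqrt2$ as $q\searrow2$, although $\rnd_1(L_2)=2$. In the fifth range, the vertices of a square show that the bound of \cite{NO} cannot be improved, so the term $p/q$ has to be added to the conjectured formula. Appendix~\ref{app:inputs} includes proofs of the estimates that we take from \cite{NO}.

Our formulation for a cone of functions follows the trapezoid comparison inequality of Sch\"otz \cite{Schoetz}. He proves that one four-point configuration is extremal for a whole cone of transformed distances. To do so, he discards the geometry, notes that the inequality is linear in the transformation, and checks it on the extreme rays of the cone, whose structure goes back to Pinelis \cite{Pinelis}. We use the same reduction to extreme rays for arbitrarily many weighted points. The Huber functions, which are the generators in \cite{Schoetz}, are not admissible here, and we replace them by the functions $x/(x+\theta)$. These come from a flow, so the remaining one-parameter inequality can be proved by a maximum principle.

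That last step has familiar ingredients. Testing the invariance of a cone at a point of contact is the method of Hamilton \cite{Hamilton}. A copositive form is semidefinite on the support of any of its zeros, as in Diananda's work \cite{Diananda}. The case $\lambda=1$ of the behavior at a critical exponent is studied by Li and Weston \cite{LW}.

\subsection{Extension to Schatten classes}

Let $S_q$ be the Schatten class of compact operators on $\ell_2$ with $\|T\|_q=(\tr|T|^q)^{1/q}<\infty$. Naor and Oleszkiewicz also ask for the moduli of these spaces. For the trace class they record $2\sqrt2\le\rnd_1(S_1)\le4$, where the lower bound comes from \cite{BRS} and the upper bound is \eqref{eq:M}. They ask for the exact value and, failing that, whether it is less than $4$.

\begin{theorem}\label{thm:Sq}
For $2\le q<\infty$ and $p>0$ we have $\rnd_p(S_q)=\rnd_p(L_q)$.
\end{theorem}

\begin{theorem}\label{thm:S1}
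We have $\rnd_1(S_1)\le(10+11\sqrt{11})/14<10/3$.
\end{theorem}

Theorem~\ref{thm:Sq} is proved together with Theorem~\ref{thm:Lq}. Theorem~\ref{thm:S1} has an independent proof, given in Appendix~\ref{app:trace}. It answers the second question. The exact value of $\rnd_1(S_1)$ remains open.

\subsection{Consequences}

We mention two applications here; Section~\ref{sec:consequences} contains further ones.

\emph{Nonpositive curvature} (Corollary~\ref{cor:cat}). Separable $\mathrm{CAT}(0)$ spaces satisfy
\[
 \rnd_p(M)\le\max\{2^{1+p/2},2^p\}\qquad(p>0),
\]
and a product of two trees attains this bound for all $p$. For comparison, averaging the four-point inequality of \cite{Schoetz} between diagonals and sides gives the constant $4$ for $1\le p\le2$.

\emph{Geometric means} (Corollary~\ref{cor:log}). In $L_q$ and $S_q$ with $q\geq2$, the product of the geometric means of the two inner distances is at most $4^{1-2/q}$ times the square of the geometric mean of the cross distance.

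\subsection{Organization}

Section~\ref{sec:setting} introduces kernels and the cone $\cone$. Section~\ref{sec:main} states the algebraic theorem, derives Theorems~\ref{thm:main}, \ref{thm:Lq} and~\ref{thm:Sq} from it, and discusses optimality. The algebraic theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:consequences} collects corollaries. The three appendices contain the interpolation estimates, the bound for the trace class, and examples of functions in $\cone$.

\section{Setting}\label{sec:setting}

\subsection{Notation}

Random points are Borel measurable, $X,X',Y,Y'$ are mutually independent, and expectations of nonnegative quantities may be infinite. A \emph{kernel} on a finite set $I$ is a symmetric matrix $K=(K_{ij})_{i,j\in I}$ with nonnegative entries and zero diagonal. We write $\tau[K]$ for the matrix with entries $\tau(K_{ij})$, and $K^{\circ2}$ for the entrywise square.

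\begin{definition}[Bipartite functional]
Let $I$ be the disjoint union of nonempty finite sets $A$ and $B$. For a symmetric matrix $K$ and $c\in\R^I$, put
\[
 \Q_K(c):=\sum_{i,j\in I}c_ic_jK_{ij}.
\]
Let $\Delta$ be the compact set of all $c\in\R^I$ whose restriction to $A$ is a probability vector and whose restriction to $B$ is the negative of a probability vector.
\end{definition}

If $c\in\Delta$ encodes the laws of $X$ and $Y$ in this way, then
\begin{equation}\label{eq:reading}
 \Q_K(c)=\E K_{XX'}+\E K_{YY'}-2\,\E K_{XY}.
\end{equation}
We use Schoenberg's criterion \cite{Sch35}: if a kernel $K$ satisfies $\Q_K(w)\le0$ whenever $\sum_iw_i=0$, then $K_{ij}=|v_i-v_j|^2$ for some vectors $v_i$ of a Euclidean space. Such a kernel is said to be of \emph{negative type}.

\begin{lemma}[Finite supports suffice]\label{lem:finite}
Let $k,\tilde k\colon M\times M\to[0,\infty)$ be continuous, with $k(x,x)=0$. If $\E k(X,X')+\E k(Y,Y')\le\E\tilde k(X,Y)$ holds for all independent $X,Y$ with finitely many values, then it holds for all independent $X,Y$.
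\end{lemma}

\begin{proof}
Draw $n$ independent samples of $X$ and $n$ of $Y$, apply the hypothesis to the two empirical measures, and take expectations. This gives the claim with the left side multiplied by $1-1/n$. Let $n\to\infty$.
\end{proof}

\subsection{The function class}

\begin{definition}[The cone $\cone$]\label{def:class}
A function $\tau\colon[0,\infty)\to[0,\infty)$ belongs to $\cone$ if
\begin{equation}\label{eq:rep}
 \tau(x)=\alpha x+\int_{(0,\infty)}\frac{x}{x+\theta}\,\nu(\dl\theta)
\end{equation}
for some $\alpha\geq0$ and some nonnegative measure $\nu$ with $\int(1+\theta)^{-1}\nu(\dl\theta)<\infty$.
\end{definition}

This is the standard representation of complete Bernstein functions \cite[Chapter~6]{SSV}, and it is all we need to know about them. Each $\tau\in\cone$ is continuous with $\tau(0)=0$, and is strictly increasing unless it vanishes identically. Appendix~\ref{app:class} lists examples.

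\section{The main result}\label{sec:main}

\subsection{Algebraic form}

\begin{theorem}[Algebraic form of the bipartite comparison inequality]\label{thm:algebraic}
Let $K$ be a kernel on $I=A\sqcup B$. The inequality
\begin{equation}\tag{b}\label{eq:b}
 \Q_{\tau[K]}(c)\le0\qquad\text{for all }c\in\Delta
\end{equation}
holds for every $\tau\in\cone$ if and only if
\begin{equation}\tag{h}\label{eq:h}
 \Q_K(c)\le0\qquad\text{for all }c\in\Delta.
\end{equation}
\end{theorem}

The proof occupies Section~\ref{sec:proof}. Condition \eqref{eq:h} is weaker than negative type, because the signs of $c$ are prescribed by the partition.

\subsection{Geometric form}\label{ssec:geometric}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:finite} we may assume that $X$ and $Y$ take finitely many values. Let $A$ and $B$ be disjoint copies of the two sets of values, so that a common value is listed twice. Define
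\begin{equation}\label{eq:kernel}
 K_{ij}:=\begin{cases}
 d(i,j)^s & \text{if } i,j\in A\text{ or }i,j\in B,\\
 \lambda^sd(i,j)^s & \text{otherwise.}
 \end{cases}
\end{equation}
By \eqref{eq:reading}, hypothesis \eqref{eq:H} for all laws on these two sets is \eqref{eq:h}. Theorem~\ref{thm:algebraic} gives \eqref{eq:b}, and hence \eqref{eq:B}.

For the last assertion let $0<p<s$, put $\lambda=(\rnd_s(M)/2)^{1/s}$, and take $\tau(x)=x^{p/s}$. Then \eqref{eq:B} says that $\rnd_p(M)\le2\lambda^p$.
\end{proof}

The lower bounds come from four configurations. All of them lie in finite-dimensional real $\ell_q$ spaces, and therefore in both $L_q$ and $S_q$.

\begin{example}\label{ex:lower}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $X$ and $Y$ have the same two-point law, the quotient in \eqref{eq:rp} is $2$.
\item If $X$ is a random sign times a unit vector and $Y=0$, it is $2^{p-1}$.
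\item Let $X$ be uniform on $\{(0,0),(1,1)\}$ and $Y$ uniform on $\{(0,1),(1,0)\}$ in $\ell_q^2$. The cross distance is $1$, and each inner distance equals $2^{1/q}$ with probability $\frac12$ and $0$ otherwise. The quotient is $2^{p/q}$.
\item\label{it:rad} Let $\varepsilon_1,\dots,\varepsilon_n$ be the coordinate functions on $\{-1,1\}^n$ with the uniform probability measure. In the $\ell_q$-sum of two copies of $L_q(\{-1,1\}^n)$, put $x_i=(\varepsilon_i,0)$ and $y_j=(0,\varepsilon_j)$. Distinct points of one group are at distance $2^{1-1/q}$, and $\|x_i-y_j\|=2^{1/q}$. This is a bipartite configuration of ratio $2^{1-2/q}$, and the quotient is $(1-1/n)\,2^{1+p(1-2/q)}$.
\end{enumerate}
\end{example}

\begin{proof}[Proof of Theorems~\ref{thm:Lq} and~\ref{thm:Sq}]
Example~\ref{ex:lower} shows that the right side of \eqref{eq:formula} is a lower bound, for $L_q$ and for $S_q$. It remains to bound the modulus from above by one of the four terms in each case.

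Let $q\geq2$ and let $M$ be $L_q$ or $S_q$. For $p\geq q$, Lemma~\ref{lem:interpolation} gives $\rnd_p(M)\le2^{p-1}$. At $p=q$ this is \eqref{eq:H} with $s=q$ and $\lambda=2^{1-2/q}$. By Theorem~\ref{thm:main},
\[
 \rnd_p(M)\le2\lambda^p=2^{1+p(1-2/q)}\qquad(0<p\le q).
\]

Let $1\le q<2$. For $p\geq q'$, Lemma~\ref{lem:interpolation} gives $\rnd_p(L_q)\le2^{p-1}$. For $q\le p<q'$, Lemma~\ref{lem:snowflake} gives $\rnd_p(L_q)\le2^{p/q}$. In particular $\rnd_q(L_q)\le2$, so Theorem~\ref{thm:main} yields $\rnd_p(L_q)\le2$ for $p<q$.
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{prop:optimal}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $2\le q<\infty$, $0<s\le q$, and $0\neq\tau\in\cone$. Then \eqref{eq:B} holds for all independent $X,Y$ in $L_q$ if and only if $\lambda\geq2^{1-2/q}$.
\item Let $\tau\colon[0,\infty)\to[0,\infty)$ be continuous with $\tau(0)=0$. If \eqref{eq:B} holds throughout $\ell_2$ with $s=2$ and $\lambda=1$, then $\tau$ is a Bernstein function.
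\item There are a kernel $K$ and a vector $c\in\Delta$ such that $\Q_K(c)\le0$ and $\Q_{\tau[K]}(c)>0$ for $\tau(x)=\sqrt x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Sufficiency follows from Theorems~\ref{thm:main} and~\ref{thm:Lq}. For necessity, scale Example~\ref{ex:lower}\ref{it:rad} to cross distance $1$ and let $n\to\infty$. This gives $\tau(2^{s(1-2/q)})\le\tau(\lambda^s)$, and $\tau$ is strictly increasing.

(ii) Every vector with sum zero is a multiple of a difference of two probability vectors. So $\tau(\|x-y\|^2)$ is of negative type on every finite subset of $\ell_2$. By Schoenberg's theorem \cite{Sch38}, a continuous nonnegative function with $\tau(0)=0$ has this property exactly when it is a Bernstein function.

(iii) Take $A=\{1,2\}$, $B=\{3,4\}$, $K_{12}=K_{34}=1$, $K_{13}=2$ and $K_{14}=K_{23}=K_{24}=0$. For $c=\frac12(1,1,-1,-1)$ we get $\Q_K(c)=0$ and $\Q_{\tau[K]}(c)=1-1/\sqrt2$.
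\end{proof}

Bernstein functions are smooth on $(0,\infty)$. Part (ii) therefore excludes the Huber functions of the distance.

\begin{remark}\label{rem:noSchoenberg}
Theorem~\ref{thm:algebraic} would follow from Schoenberg's theorem if \eqref{eq:h} produced a kernel $k$ of negative type with $k\geq K$ within $A$ and within $B$, and $k\le K$ between them. In the case we need, no such $k$ exists. Let $s=q>2$, and in \eqref{eq:kernel} let $A$ and $B$ both be copies of $\{0,1,\dots,N\}\subset\R$. The pseudometric $\sqrt k$ would vanish between the two copies of each point. It would then be at most $\lambda^{q/2}$ on consecutive integers and at least $N^{q/2}$ between $0$ and $N$. For large $N$ this violates the triangle inequality.
\end{remark}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:algebraic}}{Proof of the algebraic theorem}}\label{sec:proof}

We first reduce \eqref{eq:b} to the generators of the cone. For $t\geq0$ define the kernel
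\begin{equation}\label{eq:flow}
 K^t_{ij}:=\frac{K_{ij}}{1+tK_{ij}},
 \qquad\text{so that}\qquad
 K^0=K,\qquad \frac{\dl}{\dl t}K^t=-(K^t)^{\circ2}.
\end{equation}

\begin{lemma}[Linearization]\label{lem:linear}
If $\tau$ is given by \eqref{eq:rep}, then for every $c\in\R^I$,
\[
 \Q_{\tau[K]}(c)=\alpha\,\Q_K(c)+\int_{(0,\infty)}\frac1\theta\,\Q_{K^{1/\theta}}(c)\,\nu(\dl\theta).
\]
\end{lemma}

\begin{proof}
We have $K_{ij}/(K_{ij}+\theta)=\theta^{-1}K^{1/\theta}_{ij}$. Multiply \eqref{eq:rep} at $x=K_{ij}$ by $c_ic_j$ and sum over $i,j$. The sum is finite and each integral converges.
\end{proof}

It therefore suffices to show that \eqref{eq:h} is preserved along \eqref{eq:flow}. The next lemma explains why Euclidean geometry is available although $K$ need not be of negative type: it appears on the support of a maximizer. Let $\chi$ be the kernel that equals $1$ when $i$ and $j$ lie on different sides of the partition, and $0$ otherwise.

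\begin{lemma}[Maximizers are Euclidean]\label{lem:euclid}
Let $F$ be a kernel, let $c$ maximize $\Q_F$ over $\Delta$, and suppose that $m:=\Q_F(c)\geq0$. Put $\widetilde F:=F+\frac m2\chi$ and $S:=\{i:c_i\neq0\}$. Then there are vectors $(v_i)_{i\in S}$ in a Euclidean space with
\begin{equation}\label{eq:vectors}
 \widetilde F_{ij}=|v_i-v_j|^2\quad(i,j\in S)
 \qquad\text{and}\qquad
 \sum_{i\in S}c_iv_i=0 .
\end{equation}
\end{lemma}

\begin{proof}
On $\Delta$ we have $\Q_\chi=-2$, hence $\Q_{\widetilde F}=\Q_F-m\le0$, with equality at $c$. By homogeneity, $\Q_{\widetilde F}\le0$ on the cone
\[
 [0,\infty)\cdot\Delta=\Big\{z\in\R^I:\ z\geq0\text{ on }A,\ \ z\le0\text{ on }B,\ \ \sum_iz_i=0\Big\}.
\]
Let $w$ be supported in $S$ with $\sum_iw_i=0$. For small $\epsilon>0$, both $c+\epsilon w$ and $c-\epsilon w$ lie in this cone, so
\[
 0\geq\Q_{\widetilde F}(c+\epsilon w)+\Q_{\widetilde F}(c-\epsilon w)=2\epsilon^2\Q_{\widetilde F}(w).
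\]
Thus $\widetilde F$ is of negative type on $S$, and Schoenberg's criterion provides the vectors $v_i$. Since $\sum_ic_i=0$, expanding the squares gives
\[
 0=\Q_{\widetilde F}(c)=-2\Big|\sum_{i\in S}c_iv_i\Big|^2 .\qedhere
\]
\end{proof}

\begin{lemma}[The square at a maximizer]\label{lem:square}
Under the assumptions of Lemma~\ref{lem:euclid}, we have $\Q_{F^{\circ2}}(c)\geq m^2/2$.
\end{lemma}

\begin{proof}
Write $n_i=|v_i|^2$. For $i,j\in S$,
\[
 \widetilde F_{ij}^2=n_i^2+n_j^2+2n_in_j-4(n_i+n_j)\langle v_i,v_j\rangle+4\langle v_i,v_j\rangle^2 .
\]
Multiply by $c_ic_j$ and sum. The terms $n_i^2$ and $n_j^2$ drop out because $\sum_ic_i=0$. The terms containing $(n_i+n_j)\langle v_i,v_j\rangle$ drop out by \eqref{eq:vectors}. What remains is
\[
 \Q_{\widetilde F^{\circ2}}(c)
 =2\Big(\sum_{i\in S}c_in_i\Big)^2
 +4\Big\|\sum_{i\in S}c_i\,v_iv_i^{\mathsf T}\Big\|_{\mathrm{HS}}^2\geq0 .
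\]
The matrix $\widetilde F^{\circ2}-F^{\circ2}$ vanishes within $A$ and within $B$. Between them it equals $mF_{ij}+m^2/4\geq m^2/4$. On these pairs $c_ic_j\le0$, and the sum of $c_ic_j$ over them is $-2$. Therefore
\[
 \Q_{\widetilde F^{\circ2}}(c)-\Q_{F^{\circ2}}(c)\le-\frac{m^2}2 ,
\]
and the two displays together give the claim.
\end{proof}

\begin{lemma}[Reduced problem]\label{lem:reduced}
If $K$ satisfies \eqref{eq:h}, then so does $K^t$ for every $t\geq0$.
\end{lemma}

\begin{proof}
Fix $T>0$. The continuous function $\Phi(t,c):=\Q_{K^t}(c)$ attains its maximum $m$ over $[0,T]\times\Delta$ at some point $(t_0,c_0)$. Suppose that $m>0$. Then $t_0>0$ by \eqref{eq:h}, so maximality in $t$ gives $\partial_t\Phi(t_0,c_0)\geq0$.

On the other hand, $c_0$ maximizes $\Q_F$ over $\Delta$ for the kernel $F:=K^{t_0}$. By \eqref{eq:flow} and Lemma~\ref{lem:square},
\[
 \partial_t\Phi(t_0,c_0)=-\Q_{F^{\circ2}}(c_0)\le-\frac{m^2}{2}<0 .
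\]
This contradiction shows that $m\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
The identity belongs to $\cone$, so \eqref{eq:h} is necessary. Conversely, under \eqref{eq:h}, Lemma~\ref{lem: reduced} makes every term in Lemma~\ref{lem:linear} nonpositive for $c\in\Delta$.
\end{proof}

\section{Consequences}\label{sec:consequences}

\begin{corollary}[Nonpositive curvature]\label{cor:cat}
Every separable $\mathrm{CAT}(0)$ space $M$ satisfies \eqref{eq:B} with $s=2$ and $\lambda=\sqrt2$. Moreover, $\rnd_p(M)\le\max\{2^{1+p/2},2^p\}$ for all $p>0$, and there is such a space for which equality holds for all $p$.
\end{corollary}

\begin{proof}
Let $\ell_1,\dots,\ell_4$ be the four distances between $\{x,x'\}$ and $\{y,y'\}$. Reshetnyak's quadrilateral comparison \cite{Reshetnyak} implies
\[
 d(x,x')^2+d(y,y')^2\le\ell_1^2+\ell_2^2+\ell_3^2+\ell_4^2 .
\]
Taking expectations gives \eqref{eq:H} with $s=2$ and $\lambda=\sqrt2$. Theorem~\ref{thm:main} now yields \eqref{eq:B} and the bound for $p\le2$. For $p\geq2$,
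\[
 d(x,x')^p+d(y,y')^p\le\Big(\sum_k\ell_k^2\Big)^{p/2}\le4^{p/2-1}\sum_k\ell_k^p ,
\]
so $\rnd_p(M)\le2^p$.

Let $T$ be the star with center $o$ and countably many unit edges, ending at $e_1,e_2,\dots$. The Euclidean product $T\times T$ is $\mathrm{CAT}(0)$. The points $(e_i,o)$ and $(o,e_j)$ with $i,j\le n$ form a bipartite configuration of ratio $\sqrt2$, which gives the lower bound $2^{1+p/2}$. Keeping $X$ uniform on the first group and taking $Y=(o,o)$ gives the lower bound $2^p$.
\end{proof}

By Table~\ref{tab:members}, the first assertion includes
\[
 \E\,\rho\big(d(X,X')\big)+\E\,\rho\big(d(Y,Y')\big)\le2\,\E\,\rho\big(\sqrt2\,d(X,Y)\big)
\]
for the robust losses $\rho(u)=\sqrt{1+u^2}-1$, $\log\cosh u$ and $\log(1+u^2)$.

\begin{corollary}[Geometric means]\label{cor:log}
Assume \eqref{eq:H} and $\E\log(1+d(X,Y))<\infty$. Then, with values in $[-\infty,\infty)$,
\[
 \E\log d(X,X')+\E\log d(Y,Y')\le2\,\E\log d(X,Y)+2\log\lambda .
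\]
One may take $\lambda=2^{1-2/q}$ in $L_q$ and $S_q$ for $q\geq2$, and $\lambda=\sqrt2$ in $\mathrm{CAT}(0)$ spaces.
\end{corollary}

\begin{proof}
Apply \eqref{eq:B} to $\tau(x)=\log(1+x/\epsilon)$; the right side is finite. Adding $2\log\epsilon$ to both sides replaces $\tau$ by $\log(\epsilon+x)$. Let $\epsilon\searrow0$ by monotone convergence, and divide by $s$.
\end{proof}

The next bound extends to $q>2$ the comparison of sums and differences that Buja, Logan, Reeds and Shepp \cite{BLRS} obtained with constant $1$ for $q\le2$. We do not claim that its constant is optimal.

\begin{corollary}[Sums and differences]
Let $X,X'$ be independent and identically distributed in $L_q$ or $S_q$, where $2\le q<\infty$. For $0<p\le q$,
\[
 \E\|X-X'\|^p\le2^{p(1-2/q)}\,\E\|X+X'\|^p .
\]
\end{corollary}

\begin{proof}
Use \eqref{eq:rp} with $Y$ distributed as $-X$, and Theorems~\ref{thm:Lq} and~\ref{thm:Sq}.
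\end{proof}

\begin{corollary}[Schatten classes below $2$]
For $1<q\le2$ and $0<p\le q'$ we have $\rnd_p(S_q)\le2^{1+p(2/q-1)}$. For $0<p\le1$ we have $\rnd_p(S_1)<2\,(5/3)^p$.
\end{corollary}

\begin{proof}
The first bound holds at $p=q'$ by Lemma~\ref{lem:interpolation}, and the second at $p=1$ by Theorem~\ref{thm:S1}. Both extend to smaller $p$ by Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{\texorpdfstring{The inputs in $L_q$ and $S_q$}{The inputs in Lq and Sq}}\label{app:inputs}

The two estimates of this appendix are due to Naor and Oleszkiewicz \cite{NO}. Write $S_q^N$ for the complex $N\times N$ matrices with the Schatten norm, $S_\infty^N$ carrying the operator norm. We use the following standard fact \cite{BL,PX}. Let $\mu$ be a measure on a finite set, let $p_0,q_0\in[1,\infty]$ and $0<\vartheta<1$, and let
\begin{equation}\label{eq:exponents}
 \frac1p=\frac{1-\vartheta}{p_0}+\frac\vartheta2,\qquad
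 \frac1q=\frac{1-\vartheta}{q_0}+\frac\vartheta2 .
\end{equation}
Then the complex interpolation space $[L_{p_0}(\mu;S_{q_0}^N),L_2(\mu;S_2^N)]_\vartheta$ equals $L_p(\mu;S_q^N)$ isometrically.

\begin{lemma}\label{lem:interpolation}
Let $1<q<\infty$ and $\max(q,q')\le p<\infty$. If $M$ is $S_q$, or a separable real or complex $L_q$ space, then $\rnd_p(M)\le2^{p-1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite} we may assume that $X$ and $Y$ have finitely supported laws $\mu_1$ and $\mu_2$. Approximating operators by matrices, and functions by simple functions viewed as diagonal matrices, we may also assume that $M=S_q^N$.

For a matrix-valued function $f(x,y)$, let $f_1(x)$ and $f_2(y)$ be its averages over $y$ and over $x$, and let $f_0$ be its mean. Define
\[
 \mathcal Tf:=\big(f_1(x)-f_1(x'),\ f_2(y)-f_2(y')\big),
\]
regarded as one function on the disjoint union of the measure spaces $\mu_1\otimes\mu_1$ and $\mu_2\otimes\mu_2$. For any norm on the matrices, the triangle and Jensen inequalities give $\|\mathcal Tf\|_{p_0}\le2^{1+1/p_0}\|f\|_{p_0}$. In $L_2(S_2^N)$, the functions $f_1-f_0$ and $f_2-f_0$ are projections of $f$ onto orthogonal subspaces, so
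\[
 \|\mathcal Tf\|_2^2=2\|f_1-f_0\|_2^2+2\|f_2-f_0\|_2^2\le2\|f\|_2^2 .
\]
This bounds the norm of $\mathcal T$ on $L_p(S_q^N)$ by $2^{1-1/p}$ when $p=q=2$.

If $p>2$, take $\vartheta=2/p$ and $p_0=\infty$. The hypothesis says that $\vartheta/2\le1/q\le1-\vartheta/2$, so \eqref{eq:exponents} has a solution $q_0\in[1,\infty]$. By interpolation, the norm of $\mathcal T$ is again at most $2^{1-\vartheta}2^{\vartheta/2}=2^{1-1/p}$.

Apply this to $f(x,y)=x-y$, for which $\mathcal Tf=(x-x',\,y'-y)$, and raise to the power $p$.
\end{proof}

\begin{lemma}\label{lem:snowflake}
If $1\le q<2$ and $q\le p<q'$, then $\rnd_p(L_q)\le2^{p/q}$.
\end{lemma}

\begin{proof}
Put $a:=1+q/p$. Then $q<a\le2$, the conjugate exponent is $a'=1+p/q$, and $qa'/a=p$. We use the classical embedding of a snowflake of $L_q$ into $L_a$ \cite{MN}. For $t\in\R$, set $\phi_t(u):=(e^{itu}-1)|u|^{-(1+q)/a}$. A change of variables gives
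\[
 \int_\R|\phi_t-\phi_{t'}|^a\,\dl u=C|t-t'|^q,
 \qquad C:=\int_\R\frac{|e^{iu}-1|^a}{|u|^{1+q}}\,\dl u\in(0,\infty).
\]
Hence $(Jf)(\omega,u):=\phi_{f(\omega)}(u)$ maps $L_q$ into the complex space $L_a([0,1]\times\R)$, and $\|Jf-Jg\|_a^{a'}$ is a fixed positive multiple of $\|f-g\|_q^p$. By Lemma~\ref{lem:interpolation},
\[
 \rnd_p(L_q)\le\rnd_{a'}(L_a)\le2^{a'-1}=2^{p/q}.\qedhere
\]
\end{proof}

\section{The trace class}\label{app:trace}

We express the inner distances as a pairing of $X-Y$ with a matrix-valued function of operator norm at most $2$. We then lower this norm by a correction that leaves the pairing unchanged. Haagerup and Musat \cite{HM} use truncation for a similar purpose in the noncommutative Khintchine inequality; here one cubic correction suffices.

\begin{proof}[Proof of Theorem~\ref{thm:S1}]
As in Lemma~\ref{lem:interpolation}, we may assume that $X$ and $Y$ take finitely many matrix values. The real-linear map $x\mapsto\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$ doubles the trace norm, so we may also assume that these values are Hermitian. Below, scalars stand for multiples of the identity, and inequalities between Hermitian matrices refer to the semidefinite order.

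\emph{Step 1: the pairing.}
Define $\sgn$ by functional calculus, with $\sgn0=0$, and put
\[
 G:=\E[\sgn(X-X')\mid X],\qquad H:=\E[\sgn(Y-Y')\mid Y],\qquad Z:=G-H .
\]
The matrices $G$ and $H$ are independent Hermitian contractions. Since $\sgn$ is odd, they have mean zero, and
\[
 \E\|X-X'\|_1=\E\tr\big[\sgn(X-X')(X-X')\big]=2\,\E\tr(GX).
\]
The same holds for $Y$ and $H$. The terms $\E\tr(GY)$ and $\E\tr(HX)$ vanish by independence, so
\begin{equation}\label{eq:pairing}
 \E\|X-X'\|_1+\E\|Y-Y'\|_1=2\,\E\tr\big[Z(X-Y)\big].
\end{equation}

\emph{Step 2: second moments.}
Let $U:=\E G^2$ and $V:=\E H^2$. Write $g=\sgn(X-X')$, and let $G'$ be the copy of $G$ belonging to $X'$. We have $\E[g\mid X]=G$ and $\E[g\mid X']=-G'$. Therefore
\[
 0\le\E(g-G+G')^2=\E g^2-4U+2U\le1-2U .
\]
The same argument applies to $H$, so
\begin{equation}\label{eq:half}
 0\le U\le\tfrac12,\qquad0\le V\le\tfrac12 .
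\end{equation}

\emph{Step 3: the correction.}
Put
\begin{align*}
 P&:=G^3+GV+VG+\E[HGH\mid X],\\
 R&:=H^3+HU+UH+\E[GHG\mid Y].
\end{align*}
Expanding $(G-H)^3$ and using $\E G=\E H=0$, we find
\[
 \E[Z^3\mid X]=P-\E H^3,\qquad \E[Z^3\mid Y]=\E G^3-R,
\]
together with $\E P=\E G^3$ and $\E R=\E H^3$. Hence $W:=Z^3-P+R$ satisfies $\E[W\mid X]=\E[W\mid Y]=0$. It follows that $\E\tr[W(X-Y)]=0$, so \eqref{eq:pairing} remains true when $Z$ is replaced by
\begin{equation}\label{eq:F}
 F:=Z-\frac W7=\frac{33Z-4Z^3}{28}
 +\frac17\Big(P-\frac54G\Big)-\frac17\Big(R-\frac54H\Big).
\end{equation}

\emph{Step 4: the operator norm.}
Write
\[
 P-\tfrac54G=\big(G^3-\tfrac34G\big)
 +\big(G(V-\tfrac14)+(V-\tfrac14)G\big)+\E[HGH\mid X].
\]
The first term has norm at most $\frac14$, because $|4t^3-3t|\le1$ on $[-1,1]$. The second has norm at most $\frac12$ by \eqref{eq:half}. The third lies between $-V$ and $V$, so it also has norm at most $\frac12$. Thus $\|P-\frac54G\|_\infty\le\frac54$, and likewise $\|R-\frac54H\|_\infty\le\frac54$.

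The spectrum of $Z$ lies in $[-2,2]$. The odd function $33z-4z^3$ is nonnegative on $[0,2]$, where it attains its maximum $11\sqrt{11}$ at $z=\sqrt{11}/2$. By \eqref{eq:F},
\[
 \|F\|_\infty\le\frac{11\sqrt{11}}{28}+\frac27\cdot\frac54=\frac{10+11\sqrt{11}}{28}.
\]
Inserting $F$ into \eqref{eq:pairing} and using $\tr[F(X-Y)]\le\|F\|_\infty\|X-Y\|_1$, we obtain $\rnd_1(S_1)\le(10+11\sqrt{11})/14$. This is less than $10/3$, because $3\sqrt{11}<10$.
\end{proof}

\section{\texorpdfstring{The class $\cone$}{The class C}}\label{app:class}

Table~\ref{tab:members} gives the measure in \eqref{eq:rep}, with $\alpha=0$, for the functions used above. The second row is Euler's beta integral, and the third follows by partial fractions. The fourth is the second with $\beta=\frac12$, evaluated at $1+x$ and at $1$ and subtracted. The last follows from the third and the product formula $\cosh\sqrt x=\prod_{k\geq1}(1+x/b_k)$, where $b_k=(k-\frac12)^2\pi^2$.

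\begin{table}[ht]
\centering\small
\begin{tabular}{@{}ll@{}}
\toprule
$\tau(x)$ & $\nu(\dl\theta)$\\
\midrule
$x/(x+b)$, $b>0$ & unit mass at $b$\\
$x^\beta$, $0<\beta<1$ & $\pi^{-1}\sin(\pi\beta)\,\theta^{\beta-1}\,\dl\theta$\\
$\log(1+x/b)$, $b>0$ & $\theta^{-1}\mathbf 1_{\theta>b}\,\dl\theta$\\
$\sqrt{1+x}-1$ & $(\pi\theta)^{-1}\sqrt{\theta-1}\,\mathbf 1_{\theta>1}\,\dl\theta$\\
$\log\cosh\sqrt x$ & $\theta^{-1}\,\#\{k:b_k<\theta\}\,\dl\theta$\\
\bottomrule
\end{tabular}
\medskip
\caption{Functions in $\cone$ and their representing measures.}
\label{tab:members}
\end{table}

\end{document}
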